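# Open Strings and the Extended Algebra in $B$-Field Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the open string stretched between a D-brane in a $B$-field background and a reference brane determined by the noncommutativity parameter $\theta$. For constant backgrounds, we show that Seiberg's extended algebra, parametrized by $\theta$ and $\Phi$, is generated by the linear observables which commute with a set of worldsheet currents. The construction is exact in $\alpha'$ and holds for every $\theta$, including $\theta=0$. It answers a question left open by Okuyama. At the classical level, we extend it to an arbitrary metric, $B$-field, abelian gauge field and Poisson structure. We prove that an extended algebra exists if and only if a certain three-form vanishes, and that it is then unique. This three-form reduces to the $H$-flux for $\theta=0$ and to the $R$-flux for invertible $\theta$.

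## 1. Introduction

A D-brane in a $B$-field background can be described by a whole family of gauge theories, each living on a different noncommutative space [1, 2]. A member of the family is specified by a bivector $\theta$. The closed string fields $g$ and $B$ then determine a metric $G$ and a two-form $\Phi$ through

$$\frac1{g+B}=\theta+\frac1{G+\Phi},\tag{1.1}$$

in units where $2\pi\alpha'=1$. Seiberg [3] interpreted $\Phi$ as a curvature of the derivatives, by extending the algebra of coordinates to

$$[x^i,x^j]=i\theta^{ij},\qquad[\partial_i,x^j]=\delta_i^j,\qquad[\partial_i,\partial_j]=-i\Phi_{ij}.\tag{1.2}$$

Okuyama [4], building on [5], identified $\Phi$ with a T-dual flux and obtained (1.2) from the path integral for the boundary state. His derivation assumes constant fields and an invertible $\theta$, so the commutative description is a singular case. He left open the construction of (1.2) from open string variables.

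Several related results are known. Modules over the noncommutative torus were obtained in [1] from strings ending on a second brane, in the zero slope limit. Commutators of open string coordinates and their duals were studied in [6, 7], and algebras of coordinates and momenta in a weak $H$-flux in [8, 9]. Jurčo, Schupp and Vysoký [10] explained (1.1) as an $O(d,d)$ rotation for arbitrary fields, without constructing the derivatives. The phase space for a general Poisson structure is its symplectic groupoid, which arises from the Poisson sigma model [11] and underlies Poisson electrodynamics [12]. In the language of (1.2), that phase space has $\Phi=0$.

In this paper we derive the extended algebra from the open string, and remove both of the above assumptions. The construction uses the currents

$$C^i=\partial_\sigma X^i-\theta^{ij}P_j.\tag{1.3}$$

We put one end of the string on the D-brane and impose $C=0$ at the other end. We call this second boundary condition the *reference brane*. Our results are the following.

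1. For constant $g$, $B$ and any constant $\theta$, the linear observables commuting with $C$, modulo $C$, are spanned by $2d$ self-adjoint operators $x^i$ and $-i\partial_i$. They satisfy (1.2) exactly, with $\Phi$ given by (1.1).
2. For arbitrary $g(x)$, $B(x)$, Poisson structure $\theta(x)$ and abelian gauge field, the classical reduction by $C$ gives the bracket (5.7) in closed form. Its Jacobiator is the three-form $T[\Phi]$ of (5.10).
3. A Poisson bracket with $\{x,x\}=\theta(x)$, $\{x,p\}=1+O(p)$ and $\{p,p\}=\Phi(x)+O(p)$ exists if and only if $T[\Phi]=0$. Near $p=0$, every such bracket is the open string bracket, up to a unique redefinition $p\to p+O(p^2)$.

Section 2 collects the canonical formalism, and section 3 introduces the reference brane. In section 4 we prove the first result, compare it with [4], and use it to construct a cutoff with exact noncommutative gauge invariance for every $\theta$. Sections 5 and 6 prove the second and third results. Section 7 discusses what remains open.

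## 2. Open Strings in $B$-Field Background

We begin by fixing the formalism. The brane fills a $d$-dimensional manifold $M$ with a positive definite metric $g$, and $B$ is the gauge invariant two-form on it. Time, any further directions and the ghosts are spectators. In this section the fields need not be constant.

### 2.1. Currents

We take $0\le\sigma\le1$ and write a dot for $\partial_\tau$ and a prime for $\partial_\sigma$. The action is

$$S=\int d\tau\,d\sigma\Big[\tfrac12g_{ij}(\dot X^i\dot X^j-X'^iX'^j)+B_{ij}\dot X^iX'^j\Big].\tag{2.1}$$

Besides the canonical momentum $P$ and the current $C$, we use their partners $Z$ and $W$:

$$P=g\dot X+BX',\quad Z=gX'+B\dot X,\qquad C=X'-\theta P,\quad W=\dot X-\theta Z.\tag{2.2}$$

The symmetric part of $(g+B)^{-1}-\theta$ is positive definite. Hence (1.1) defines $G>0$ and $\Phi$ for every $\theta$. Since $Z\pm P=(B\pm g)(\dot X\pm X')$, equation (1.1) and its transpose give

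$$W\pm C=\big[(B\pm g)^{-1}-\theta\big](Z\pm P)=(\Phi\pm G)^{-1}(Z\pm P).$$

Therefore

$$P=GW+\Phi C,\qquad Z=GC+\Phi W.\tag{2.3}$$

This is the $O(d,d)$ rotation of [10]. The Hamiltonian is

$$\mathcal H=\frac12\int d\sigma\,(P\cdot\dot X+Z\cdot X')=\frac12\int d\sigma\,G_{ij}(W^iW^j+C^iC^j).\tag{2.4}$$

### 2.2. Boundary Conditions

On pairs of a vector and a covector we use the pairing

$$\langle(a_1,\alpha_1),(a_2,\alpha_2)\rangle=a_1\cdot\alpha_2+\alpha_1\cdot a_2 .$$

A D-brane boundary condition requires $(\dot X,Z)$ to lie in a maximal isotropic subspace (see e.g. [13, 14]). The vectors

$$\kappa(\alpha)=(\theta\alpha,\alpha)\tag{2.5}$$

form one such subspace. The maximal isotropic subspaces complementary to it are labelled by a two-form $\Psi$:

$$L_\Psi=\{(a,\alpha):\alpha=\Psi(a-\theta\alpha)\}=\{((1+\theta\Psi)v,\Psi v)\}.\tag{2.6}$$

The corresponding boundary condition is $Z=\Psi W$.

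The original brane has $Z=0$, or $\Psi=0$. With an additional abelian field strength $F$ the condition becomes $Z=-F\dot X$, which corresponds to

$$\Psi=-\check F,\qquad\check F=F(1+\theta F)^{-1}.\tag{2.7}$$

Whenever $F$ is present we assume, as usual, that $1+\theta F$ is invertible. On the other hand, we allow $1+\theta\Psi$ to be singular. In that case the endpoint moves only along the image of $1+\theta\Psi$, and the brane has lower dimension.

### 2.3. Canonical Structure

Let $\Omega=\int d\sigma\,\delta X^i\wedge\delta P_i$, and let the ends $s=0,1$ carry the boundary conditions $\Psi_s$. The Hamiltonian vector $\xi_f=(\xi^X,\xi^P)$ of an observable $f$ is defined by

$$\delta f=\Omega(\xi_f,\delta)+\beta_1\cdot\delta X(1)-\beta_0\cdot\delta X(0),\qquad(\xi^X(s),\beta_s)\in L_{\Psi_s}.\tag{2.8}$$

The bracket is $\{f,h\}=\xi_hf$.

This is the usual canonical structure. Gauge fields at the ends add the two-form $F_1(X(1))-F_0(X(0))$ to $\Omega$, and contracting it with $\xi_f$ gives (2.8) with $\beta_s=-F_s\xi^X(s)$. In a Dirichlet direction $\xi^X(s)$ vanishes and $\beta_s$ is free, so the position of the brane is central. For $f=\mathcal H$ one finds $\xi^X=\dot X$ and $\beta_s=Z(s)$, and (2.8) reproduces the boundary conditions.

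## 3. $\Phi$ and the Reference Brane

By (2.3), the boundary condition $Z=\Psi W$ can be written as

$$GC+(\Phi-\Psi)W=0.\tag{3.1}$$

This has the form of $gX'+B\dot X=0$, with metric $G$ and invariant flux $\Phi-\Psi$. The original brane thus carries the flux $\Phi+\check F$ in the rotated frame, in agreement with [4, 10].

Exactly one of the boundary conditions (2.6) carries no flux in this frame:

$$C=0\quad\Longleftrightarrow\quad\Psi=\Phi.\tag{3.2}$$

This is the reference brane. Note that the condition $C=0$ is stated without reference to $\Phi$. The three special descriptions singled out in [3] have simple reference branes:

| Description | Reference brane |
|---|---|
| $\theta=0,\ \Phi=B$ | Neumann brane without flux, $X'=0$ |
| $\Phi=0$ | a copy of the original brane |
| $\theta=B^{-1},\ \Phi=-B$ | pointlike brane, $\dot X=0$ |

For constant fields, $\Phi$ can be read off from the spectrum of the string with $\Psi_0=0$ and $\Psi_1=\Phi$. The equations of motion give $\dot C=W'$ and $\dot W=C'$. Hence $C=Y'$ and $W=\dot Y$ for a free field $Y$. The mode $Y=e\cos(\omega(1-\sigma))e^{-i\omega\tau}$ satisfies (3.2) at $\sigma=1$. For $\omega\ne0$, it satisfies (3.1) at $\sigma=0$ when

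$$iG^{-1}\Phi\,e=\tan\omega\;e.\tag{3.3}$$

This is the spectrum of a charged string [15] in the magnetic field $\Phi$.

## 4. Extended Algebra in the Open String Channel

In this section $g$, $B$ and $\theta$ are constant. We set $\Psi_0=0$ and at first allow any constant $\Psi_1=\Psi$. We show that the observables commuting with $C$ obey (1.2) with $\Psi$ in place of $\Phi$.

### 4.1. Linear Observables

Let $\mathcal T$ be the space of real paths $u(\sigma)=(a(\sigma),\alpha(\sigma))$ with square integrable derivative and $u(1)\in L_\Psi$. For $u\in\mathcal T$ we define the linear observable

$$O[u]=\alpha(0)\cdot X(0)+\int_0^1d\sigma\,(a\cdot P+\alpha\cdot X').\tag{4.1}$$

Its variation is

$$\delta O[u]=\int d\sigma\,(a\cdot\delta P-\alpha'\cdot\delta X)+\alpha(1)\cdot\delta X(1).$$

Thus (2.8) holds with $\xi=(a,\alpha')$, $\beta_0=0$ and $\beta_1=\alpha(1)$. The commutation relations are therefore

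$$\big[O[u_1],O[u_2]\big]=i\,\alpha_1(0)\cdot a_2(0)+i\int_0^1d\sigma\,\langle u_1,u_2'\rangle.\tag{4.2}$$

The right hand side is antisymmetric because $L_\Psi$ is isotropic.

We now check that all the $O[u]$ are operators on the Hilbert space of the string, so that (4.2) needs no regularization. Let $\mathcal I$ be the linear map $(X',P)\mapsto(\dot X,Z)$. By (2.2) we have $\mathcal I^2=1$, and $\langle\,\cdot\,,\mathcal I\,\cdot\,\rangle$ is symmetric and positive. Put

$$(u_1,u_2)=\int d\sigma\,\langle\bar u_1,\mathcal Iu_2\rangle,\qquad D=i\,\mathcal I\partial_\sigma .$$

The domain of $D$ is the complexification of $\mathcal T_0=\{u\in\mathcal T:\alpha(0)=0\}$. Both boundary conditions are maximal isotropic, so $D$ is self-adjoint with discrete spectrum. Its orthonormal eigenfunctions $u_n$ are the string modes, and its eigenvalues $\omega_n$ are their frequencies. Define

$$\mathcal T_{\rm osc}=\mathcal T_0\cap(\ker D)^\perp,\qquad\mathcal T_{\rm zero}=\{u\in\mathcal T:\mathcal Iu'\in\ker D\}.$$

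For $u_1\in\mathcal T_0$ the commutator (4.2) equals $i(u_1,\mathcal Iu_2')$, so these two subspaces commute. They intersect trivially, because the range of $D$ is orthogonal to its kernel. The dimension of $\mathcal T_{\rm zero}$ and the codimension of $\mathcal T_{\rm osc}$ both equal $d+\dim\ker D$. Hence $\mathcal T=\mathcal T_{\rm osc}\oplus\mathcal T_{\rm zero}$.

The finitely many zero modes act in the Schrödinger representation, with the central ones fixed to the position of the second brane. For $\omega_n>0$, the operators $A_n=O[\bar u_n]$ obey $[A_m,A_n^\dagger]=\omega_n\delta_{mn}$ and act on Fock space. For $u\in\mathcal T_{\rm osc}$,

$$\big\|O[u]|0\rangle\big\|^2=\sum_{\omega_n>0}\omega_n|(u_n,u)|^2\le\|u\|\,\|Du\|<\infty.\tag{4.3}$$

Thus every $O[u]$ is the sum of a zero mode and a free field smeared with a normalizable wave function. It is self-adjoint, and (4.2) also holds in exponentiated form.

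### 4.2. Algebra from the Currents

For a covector $\eta(\sigma)$ vanishing at both ends, the smeared current is

$$C[\eta]=\int d\sigma\,\eta\cdot C=O[\kappa(\eta)].$$

From (4.2),

$$\big[C[\eta],O[u]\big]=i\int d\sigma\,\eta\cdot(a-\theta\alpha)'.\tag{4.4}$$

So $O[u]$ commutes with all the currents precisely when $v=a-\theta\alpha$ is constant, that is, when $u=(v,0)+\kappa(\alpha)$. In particular the currents commute with each other. The condition $u(1)\in L_\Psi$ becomes $\alpha(1)=\Psi v$.

Choose a smooth function $w(\sigma)$ with $w(0)=1$ and $w(1)=0$. There is a unique decomposition

$$\alpha=wk+(1-w)\Psi v+\eta,$$

where $k=\alpha(0)$ and $\eta$ vanishes at both ends. Therefore every linear observable commuting with the currents is uniquely of the form

$$O[u]=k\cdot x+v\cdot p+C[\eta],\tag{4.5}$$

where

$$x^i=X^i(0)+\int_0^1d\sigma\,w\,C^i,\qquad p_i=\int_0^1d\sigma\,\big(P_i-(1-w)\Psi_{ij}C^j\big).\tag{4.6}$$

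A change of $w$ shifts $x$ and $p$ only by terms $C[\eta]$, which commute with all the operators (4.5). Modulo these terms, $x$ and $p$ are the unique operators (4.5) that reduce to the endpoint $X(0)$ and the total momentum $\int P$ when $C=0$.

The paths belonging to $k\cdot x$ and $v\cdot p$ are $w\kappa(k)$ and $(v,0)+(1-w)\kappa(\Psi v)$. We insert them in (4.2) and use $\langle\kappa(\alpha_1),\kappa(\alpha_2)\rangle=0$. In the first two commutators below only the boundary term survives, and in the third only the integral:

$$\begin{aligned}
[k_1\cdot x,\,k_2\cdot x]&=i\,k_1\cdot\theta k_2,\\
[k\cdot x,\,v\cdot p]&=i\,k\cdot v,\\
[v_1\cdot p,\,v_2\cdot p]&=-i\int d\sigma\,w'\,\langle(v_1,0),\kappa(\Psi v_2)\rangle=i\,v_1\cdot\Psi v_2 .
\end{aligned}\tag{4.7}$$

We conclude that $x^i$ and $\partial_i=ip_i$ satisfy the extended algebra (1.2), with $\Phi$ given by (1.1), if and only if the second end lies on the reference brane. No limit has been taken, and the ranks of $\theta$, $\Phi$ and $1+\theta\Phi$ are arbitrary.

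This does not conflict with the familiar endpoint commutator [16], which is fixed by the antisymmetric part of $(g+B)^{-1}$. Integrating by parts gives $x=-\int d\sigma\,(w'X+w\theta P)$, so $x$ contains only smeared fields. Its shift by an integral of $\theta P$ is of the kind introduced by Kawano and Takahashi [17].

### 4.3. Relation to the Boundary State

We now set $\Psi=\Phi$ and identify the variables of [4]. Define

$$\bar x=x+\theta p=X(1)-\int d\sigma\,(1-w)(1+\theta\Phi)C.\tag{4.8}$$

This is the position of the second end. From (4.7),

$$[\bar x^i,x^j]=0,\qquad[\bar x^i,\bar x^j]=i\tilde b^{ij},\qquad\tilde b=-\theta-\theta\Phi\theta.\tag{4.9}$$

Suppose that $\theta$ is invertible, and put $b=B-\theta^{-1}$. Then (1.1) gives

$$(g+b)^{-1}=-\theta(G+\Phi)\theta-\theta,$$

so $\tilde b$ is the T-dual two-form used in [4]. The additional variable of that paper is

$$\tilde{\tilde x}=i\theta\partial=x-\bar x.\tag{4.10}$$

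With this identification, (4.9) reproduces the relations obtained there from the boundary state.

The closed string state $|\tilde{\tilde x}=0\rangle$ of [4] can also be identified. We have $C=-\theta(g\dot X+bX')=-\theta\,\partial_\sigma\tilde X$, where $\tilde X$ is the T-dual coordinate. That state is the Neumann state of $\tilde X$ without flux, so it is the boundary state of the reference brane.

The twice dualized coordinate is therefore the dipole vector [18] of the string joining the D-brane to the reference brane. When $\theta$ degenerates, the dipole vector no longer determines $p$. This is why the description by $\tilde{\tilde x}$ becomes singular while (4.6) stays regular.

### 4.4. Gauge Fields

It was suggested in [1] that each $\theta$ corresponds to a regularization of the worldsheet theory, and perturbative schemes were given in [19]. The operators (4.6) give a Hamiltonian version in which gauge covariance is an identity at finite cutoff.

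Take $\rho=-w'$ with support in $(0,\epsilon)$, and let $c=\int d\sigma\,\rho^2$. At $\sigma=0$ we have $Z=0$, so $W(0)=\dot X(0)$. Together with $\dot C=W'$, this gives $\dot x=\int d\sigma\,\rho W$. By (2.3),

$$\pi\equiv\frac1cG\dot x=\frac1c\int d\sigma\,\rho\,(P-\Phi C).$$

The path belonging to $v\cdot\pi$ is $(\rho/c)\big((v,0)+\kappa(\Phi v)\big)$. Since $\int w\rho'=c$, equation (4.2) gives $[x^i,\pi_j]=i\delta^i_j$. It follows that

$$\mathcal H_\perp=\mathcal H-\frac c2G^{ij}\pi_i\pi_j$$

commutes with $x$. For a Weyl ordered $U(N)$ gauge field $\hat A_i(x)$ we define

$$\begin{aligned}\mathcal H[\hat A]&=\mathcal H_\perp+\frac c2G^{ij}(\pi_i-\hat A_i)(\pi_j-\hat A_j)\\&=\mathcal H-\frac12(\dot x^i\hat A_i+\hat A_i\dot x^i)+\frac c2G^{ij}\hat A_i\star\hat A_j .\end{aligned}\tag{4.11}$$

Here $\star$ is the Moyal product with parameter $\theta$. The second line is the usual boundary coupling, spread over a width $\epsilon$, plus a contact term. For a $\star$-unitary $U(x)$, the first line gives

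$$U\,\mathcal H[\hat A]\,U^{-1}=\mathcal H\big[U\star\hat A\star U^{-1}+iU\star\partial U^{-1}\big].\tag{4.12}$$

Thus one and the same free string admits a cutoff with exact noncommutative gauge symmetry for each value of $\theta$.

## 5. Extended Algebra in Curved Backgrounds

In this section $g$ and $B$ are arbitrary, $\theta$ is any Poisson bivector, and $G$ and $\Phi$ are defined pointwise by (1.1). The classical counterpart of section 4.2 is to restrict (2.8) to the surface $C(\sigma)=0$ and divide by its null directions. We carry out this reduction without any expansion in derivatives.

### 5.1. Reduced Phase Space

We use the following result of Karasev and Weinstein [20]. For every Poisson manifold $(M,\theta)$ there is a $2d$-dimensional symplectic manifold $(\Sigma,\omega)$ which contains $M$ as a Lagrangian submanifold. It carries two submersions $x,\bar x:\Sigma\to M$, both equal to the identity on $M$, such that

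$$\{x^i,x^j\}_0=\theta^{ij}(x),\qquad\{\bar x^i,\bar x^j\}_0=-\theta^{ij}(\bar x),\qquad\{x^i,\bar x^j\}_0=0.\tag{5.1}$$

Our conventions are $df=\omega(\xi^0_f,\cdot\,)$ and $\{f,h\}_0=\xi_h^0f$. We shrink $\Sigma$ so that the fibres of $x$ are balls, and define the vector fields

$$V^i=\{x^i,\cdot\,\}_0,\qquad\bar V^i=\{\bar x^i,\cdot\,\}_0 .$$

The $\bar V^i$ are linearly independent and annihilate $x$. They therefore form a frame on each fibre of $x$.

Cattaneo and Felder [11] showed that such a $\Sigma$ arises by reducing $\Omega$. We need the explicit map, so we give a short derivation. To a string with $C=0$ we assign the curve $\gamma$ in $\Sigma$ defined by

$$\gamma'=P_i(\sigma)\bar V^i,\qquad\gamma(0)=X(0)\in M.\tag{5.2}$$

Let $\mathcal C$ be the set of such strings for which $\gamma$ exists up to $\sigma=1$. It contains all those near the constant strings with $P=0$.

By (5.1), $x(\gamma)$ is constant, and $\bar x(\gamma)$ solves the same equation $X'=\theta(X)P$ as the string. Hence $\bar x(\gamma(\sigma))=X(\sigma)$. Conversely, every curve which starts on $M$ and stays in a fibre of $x$ comes from exactly one string in $\mathcal C$. The endpoint map $r=\gamma(1):\mathcal C\to\Sigma$ is therefore a submersion with connected fibres.

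Regard $\gamma(\sigma)$ as a family of maps from $\mathcal C$ to $\Sigma$. Since $\omega(\bar V^i,\cdot\,)=-d\bar x^i$, Cartan's formula gives

$$\partial_\sigma\big(\gamma(\sigma)^*\omega\big)=\delta(-P_i\,\delta X^i)=\delta X^i\wedge\delta P_i .$$

Also $\gamma(0)^*\omega=0$, because $M$ is Lagrangian. Thus

$$r^*\omega=\Omega|_{\mathcal C},\qquad x\circ r=X(0),\qquad\bar x\circ r=X(1).\tag{5.3}$$

The string Hamiltonian selects momentum coordinates on $\Sigma$. Give each fibre of $x$ the metric in which $\bar V^i$ and $\bar V^j$ have inner product $G^{ij}(\bar x)$. By (2.3) and (2.4),

$$\mathcal H|_{\mathcal C}=\frac12\int d\sigma\,G^{ij}P_iP_j=\frac12\int d\sigma\,|\gamma'|^2 .$$

Let $p_i$ be the Riemann normal coordinates on the fibre, centred on $M$ and referred to the frame $\bar V^i$. For small $p$, the lowest energy of a string in $\mathcal C$ lying over $(x,p)$ is then exactly $\frac12G^{ij}(x)p_ip_j$. For constant fields, $p=\int d\sigma\,P$.

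The functions $p$ and $x-\bar x$ vanish on the Lagrangian submanifold $M$, so their mutual brackets vanish there. Therefore

$$V^ip_j=\bar V^ip_j=\delta^i_j,\qquad\{p_i,p_j\}_0=0\qquad\text{at }p=0.\tag{5.4}$$

### 5.2. The Bracket

We now include the boundary conditions. By (5.3), the restriction of (2.8) to $\mathcal C$ descends to $\Sigma$:

$$df=\omega(\xi_f,\cdot\,)+\beta_1\cdot d\bar x-\beta_0\cdot dx.\tag{5.5}$$

Its solution is $\xi_f=\xi^0_f+\beta_{1i}\bar V^i-\beta_{0i}V^i$. Using (5.1), the endpoints move by

$$\xi_f\bar x=\bar Vf+\theta\beta_1,\qquad\xi_fx=Vf+\theta\beta_0 .$$

The conditions (2.6) at the two ends then determine $\beta_s$ uniquely:

$$\beta_1=\Psi_1(\bar x)\,\bar Vf,\qquad\beta_0=\Psi_0(x)\,Vf.\tag{5.6}$$

We put the first end on the D-brane with field strength $F$, so that $\Psi_0=-\check F$. We put the second end on the reference brane, so that $\Psi_1=\Phi$. Then $\{f,h\}=\xi_hf$ becomes

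$$\boxed{\;\{f,h\}=\{f,h\}_0+\Phi_{ij}(\bar x)\,\bar V^if\,\bar V^jh+\check F_{ij}(x)\,V^if\,V^jh\;}\tag{5.7}$$

Deformations of a symplectic groupoid of this type are known in Poisson geometry [21, 22]. What we have shown is that the open string produces one, and that its coefficient is the two-form of (1.1).

From (5.4), the coordinates satisfy

$$\begin{aligned}\{x^i,x^j\}&=(\theta-\theta\check F\theta)^{ij},\\ \{x^i,p_j\}&=(1-\theta\check F)^i{}_j+O(p),\\ \{p_i,p_j\}&=(\Phi+\check F)_{ij}+O(p),\end{aligned}\tag{5.8}$$

where all fields are evaluated at $x$.

For constant $g$, $B$ and $\theta$, the relations (5.4) hold at every $p$. The $O(p)$ terms in (5.8) are then absent for any $F(x)$. These are the semiclassical brackets of the covariant coordinates $x+\theta\hat A$ and the covariant momenta $p-\hat A$ of [3, 4], with $\hat F$ replaced by $\check F$ evaluated at the covariant coordinate. This replacement is the semiclassical Seiberg–Witten relation [10].

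For $F=0$ and an arbitrary background, we obtain the curved version of (1.2):

$$\{x^i,x^j\}=\theta^{ij}(x),\quad\{x^i,p_j\}=\delta^i_j+O(p),\quad\{p_i,p_j\}=\Phi_{ij}(x)+O(p).\tag{5.9}$$

All the higher terms in $p$ are fixed by (5.7).

### 5.3. Jacobi Identity

For a two-form $\Psi$, let $N=1+\theta\Psi$ and define

$$T[\Psi]_{ijk}=N^m{}_i\,\big(\partial_m\Psi-\Psi\,\partial_m\theta\,\Psi\big)_{jk}+\text{cyclic}.\tag{5.10}$$

The term cubic in $\Psi$ drops out of the cyclic sum, by the Jacobi identity for $\theta$. We show that the bracket (5.7) satisfies

$$\{f,\{h,\ell\}\}+\text{cyclic}=-T[\Phi]_{ijk}(\bar x)\,\bar V^if\,\bar V^jh\,\bar V^k\ell.\tag{5.11}$$

First let $F=0$, and write $f^i=\bar V^if$. Each $\bar V^i$ is a derivation of $\{\,,\}_0$, and (5.1) gives

$$\{f,\Phi_{ij}\}_0=-f^m\partial_m\Phi_{ij},\quad\bar V^b\Phi_{ij}=-\theta^{bm}\partial_m\Phi_{ij},\quad[\bar V^b,\bar V^i]=-\partial_m\theta^{bi}\,\bar V^m .$$

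The part of the Jacobiator which is independent of $\Phi$ vanishes. The part linear in $\Phi$ is the cyclic sum of

$$-\partial_m\Phi_{ij}f^mh^i\ell^j+\Phi_{ij}\Big(\{f,h^i\}_0\,\ell^j+h^i\{f,\ell^j\}_0+f^i\{h^j,\ell\}_0+f^i\{h,\ell^j\}_0\Big).$$

In the cyclic sum the first term in parentheses cancels the fourth, and the second cancels the third. The part quadratic in $\Phi$ is the cyclic sum of

$$-(\Phi\theta)_a{}^m\,\partial_m\Phi_{ij}f^ah^i\ell^j+\Phi_{ab}\Phi_{ij}f^a\big(\ell^j\,\bar V^b\bar V^ih+h^i\,\bar V^b\bar V^j\ell\big).$$

After a cyclic relabelling of the last term, the second derivatives combine into

$$\Phi_{ab}\Phi_{ij}f^a\ell^j\,[\bar V^b,\bar V^i]h=(\Phi\,\partial_m\theta\,\Phi)_{ja}\,h^m\ell^jf^a .$$

The three surviving terms add up to (5.11).

When $F\ne0$, we apply the same computation to the $2d$ functions $(\bar x,x)$. Their brackets (5.1) are block diagonal, so no mixed terms arise. The second block is obtained from the first by $(\theta,\Phi)\to(-\theta,\check F)$, and it adds $T[-\check F]_{ijk}(x)\,V^if\,V^jh\,V^k\ell$.

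To see that this term vanishes, note that (2.7) is equivalent to $FN=N^TF=-\Psi$. Differentiating gives

$$N^T(\partial_mF)N=-\partial_m\Psi+\Psi\,\partial_m\theta\,\Psi .$$

Hence

$$T[\Psi](v_1,v_2,v_3)=-dF(Nv_1,Nv_2,Nv_3).\tag{5.12}$$

The Bianchi identity gives $T[-\check F]=0$, which completes the proof of (5.11).

The $\bar V^i$ are independent, so (5.7) is a Poisson bracket if and only if $T[\Phi]=0$. This is the Maurer–Cartan equation of Liu, Weinstein and Xu [23], which states that $L_\Phi$ is a Dirac structure. Where $1+\theta\Phi$ is invertible, (5.12) shows that $T[\Phi]$ measures the magnetic charge which the reference brane would have to carry.

The three-form $T[\Phi]$ connects two familiar sources of nonassociativity. For $\theta=0$ it equals $H=dB$. For general $\theta$, equation (5.7) gives $\{\bar x^i,\bar x^j\}=\tilde b^{ij}(\bar x)$, with $\tilde b$ as in (4.9). Applying (5.11) to three components of $\bar x$, we find

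$$R^{ijk}\equiv\tilde b^{im}\partial_m\tilde b^{jk}+\text{cyclic}=-\theta^{ia}\theta^{jb}\theta^{kc}\,T[\Phi]_{abc}.\tag{5.13}$$

For invertible $\theta$, the obstruction is therefore the $R$-flux of the T-dual frame.

## 6. Existence and Uniqueness

One might hope to restore the Jacobi identity by choosing the $O(p)$ terms in (5.9) differently. We now show that this is impossible, and that the choice made by the string is essentially the only one. By an *extended algebra* for $(\theta,\Phi)$ we mean any Poisson bracket of the form (5.9) on a neighbourhood of $p=0$ in $T^*M$.

The result is a local relative of the classification of Poisson homogeneous spaces by Dirac structures [24]. We prove it directly from (5.9), without assuming a groupoid action.

### 6.1. Existence

If $T[\Phi]=0$, section 5 provides an extended algebra. Conversely, suppose that one is given. Fix a point $x_0$, write $\Phi_0=\Phi(x_0)$, and for a constant vector $v$ put

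$$f_v=v\cdot p+(\Phi_0v)\cdot x .$$

At the point $(x_0,0)$, equation (5.9) gives $\{p,f_v\}=0$ and $\{x,f_v\}=Nv$, where $N=1+\theta\Phi$. For any function $h$ we therefore have, at this point,

$$\{f_v,h\}=-(Nv)^m\,\partial_m\big(h|_{p=0}\big).$$

The unknown $O(p)$ terms do not enter this formula. They are also absent from

$$\{f_{v_2},f_{v_3}\}\big|_{p=0}=v_2\cdot\big(\Phi(x)-\Phi_0\theta(x)\Phi_0\big)v_3+\text{const}.$$

Combining the two formulas, we obtain

$$\{f_{v_1},\{f_{v_2},f_{v_3}\}\}+\text{cyclic}=-T[\Phi](v_1,v_2,v_3)\qquad\text{at }(x_0,0).\tag{6.1}$$

Hence an extended algebra exists if and only if $T[\Phi]=0$.

For example, take $\theta^{ij}=\epsilon^{ijk}x^k$ on $\mathbb R^3$ and $\Phi_{ij}=\epsilon_{ijk}n_k$ with constant $n$. Then $T[\Phi]_{123}=|n|^2$. This space admits no extended algebra with a nonzero constant $\Phi$, although such a $\Phi$ is closed.

### 6.2. Uniqueness

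Given an extended algebra, we work in a chart and now write $V^i=\{x^i,\cdot\,\}$ for its own Hamiltonian vector fields. Let $\psi_k$ be the time one flow of $k_iV^i$. It preserves the bracket. It also satisfies $x\circ\psi_k=\varphi_k\circ x$, where $\varphi_k$ is the time one flow of $k_i\theta^{ij}\partial_j$ on $M$. Define

$$e(y,k)=\psi_k(y,0).\tag{6.2}$$

At $p=0$ we have $V^j=\theta^{jm}\,\partial/\partial x^m+\partial/\partial p_j$. Hence $e$ is a diffeomorphism near $k=0$.

The variation of the flow with respect to $k$ is

$$\delta\psi_k=(\psi_k)_*\int_0^1dt\,\psi_{tk}^*(\delta k_iV^i).$$

Since $\psi_{tk}$ preserves the bracket, $\psi_{tk}^*V^i=\{\varphi^i_{tk}(x),\cdot\,\}=\partial_j\varphi^i_{tk}\,V^j$. Therefore

$$(\psi_k)_*^{-1}\,\delta e=\delta y^i\frac\partial{\partial x^i}+\delta k_i\int_0^1dt\,\partial_j\varphi_{tk}^i(y)\,V^j\Big|_{(y,0)}.\tag{6.3}$$

The right hand side depends only on $\theta$. The Poisson tensor at $e(y,k)$ is the image under $(\psi_k)_*$ of the Poisson tensor at $(y,0)$, which is fixed by (5.9). Thus, in the coordinates $(y,k)$, the whole bracket is determined by $\theta$ and $\Phi$. The map $x\circ e=\varphi_k(y)$ is likewise determined by $\theta$.

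For two extended algebras with maps $e_1$ and $e_2$, it follows that $\chi=e_2\circ e_1^{-1}$ carries one bracket to the other and preserves $x$. It fixes the zero section, and by (6.3) at $k=0$ its differential there is the identity. Hence it has the form

$$\chi:(x,p)\mapsto\big(x,\;p+O(p^2)\big).\tag{6.4}$$

Any Poisson map of this form intertwines the flows $\psi_k$ and fixes the zero section, so it must equal $e_2\circ e_1^{-1}$. The maps constructed in different charts therefore agree near $p=0$ and define one global map. This proves that every extended algebra is related to the open string bracket by a unique redefinition (6.4).

## 7. Discussions

We have shown that a choice of $\theta$ is a choice of currents by which to reduce the open string, and that these currents select a reference brane. The extended algebra is the algebra of observables of the string which joins the D-brane to it. For constant fields this is an exact operator statement, and it contains the relations of [4] as the case of invertible $\theta$. For general fields, the same string gives the unique classical extended algebra whenever any such algebra exists.

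The results in curved backgrounds are classical, and they concern a neighbourhood of $p=0$. When $T[\Phi]=0$, Kontsevich's theorem that every Poisson manifold has a formal star product [25] supplies an associative quantization. When $T[\Phi]\ne0$, section 6.1 excludes any associative deformation with the classical limit (5.9). We have not shown that the quantum sigma model produces a particular star product in the first case.

Similarly, (4.12) holds at every finite cutoff, but we have not studied the renormalized limit $\epsilon\to0$. Comparing this limit for two values of $\theta$ should give the Seiberg–Witten map. It would also be interesting to include worldsheet fermions, and to add the winding sectors on a torus, where the construction should connect with the projective modules of [1].
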